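\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Propagating terrace in the two-tubes model of gravitational fingering
for an arbitrary distance between the tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-tubes model of gravitational fingering of Petrova, Tikhomirov and
Efendiev, a semi-discrete version of the viscous incompressible porous medium equation.
They constructed a propagating terrace of two traveling waves when the distance $l$ between
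the tubes is small, and conjectured that it exists for every $l>0$. We prove this
conjecture. We also show that, for every $l$, the terrace is unique up to renumbering of the
tubes among terraces whose two waves have monotone velocity. Its speed lies strictly between
$1/4$ and an explicit constant $v_\infty\approx0.3269$. Both bounds are optimal: they are the
limits of the speed as $l\to0$ and $l\to\infty$. The proof rests on the log-concavity of the
velocity profile and on a Harnack-type inequality for the linearized system, which together
allow global continuation in~$l$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General context}

Two miscible liquids of different densities in a porous medium are described by the viscous
incompressible porous medium (IPM) equation
\begin{equation}\label{eq:IPM}
 \partial_tc+\operatorname{div}(uc)=\nu\Delta c,\qquad \operatorname{div}u=0,\qquad
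 u=-\nabla p-(0,c),
\end{equation}
for the concentration $c$, velocity $u$ and pressure $p$. When the heavy liquid ($c=1$) lies
above the light one ($c=-1$), the interface breaks into fingers. They fill a mixing zone whose
width $h(t)$ is observed to grow linearly, see \cite{Wooding,Homsy}. In this normalization,
the results of Menon and Otto \cite{MO} give $h(t)\le4t$ in an averaged sense for
\eqref{eq:IPM}, and $h(t)\le2t$ pointwise for the pressure-free transverse flow equilibrium
(TFE) model. Simulations often show slower growth. One proposed explanation is that the liquid
inside a finger has an intermediate concentration, see \cite{Bakharev,PTE}.

To study this mechanism rigorously, Petrova, Tikhomirov and Efendiev \cite{PTE} replaced the
plane by two vertical tubes at distance $l$ that exchange liquid. In their simulations the
solution approaches two traveling waves separated by a growing plateau. Such a configuration is
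called a \emph{propagating terrace}, as in the theory of reaction-diffusion equations
\cite{FM,DGM}. For the two-tubes TFE model, which is the formal limit $l=0$, they found the
terrace explicitly; its waves have speeds $\pm1/4$. By geometric singular perturbation theory
they showed that it persists for sufficiently small $l>0$ \cite[Theorem~1]{PTE}. On numerical
grounds they conjectured that it exists and is stable for all $l>0$ \cite[Section~5]{PTE}, and
they expected the waves to be unique \cite[Remark~5]{PTE}. We know of no earlier result beyond
the regime of small~$l$.

\subsection{Informal description of the main results}

Our main result (Theorem~\ref{thm:main}) gives, for \emph{every} $l>0$, a terrace
\[
 (-1,-1)\xrightarrow{TW}\bigl(c^*(l),-c^*(l)\bigr)\xrightarrow{TW}(1,1)
\]
whose waves have speeds $\mp v^*(l)$, where $v^*(l)=c^*(l)^2$. Within each wave the liquid
passes between the tubes in one direction only. We call such waves \emph{monotone}; the waves
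constructed in \cite{PTE} are of this type. We prove that, up to renumbering of the tubes, there
is no other terrace of two monotone waves.

We also determine the exact range of the speed. The width $h(t)\sim2v^*(l)t$ of the mixing zone
of the terrace grows at a rate strictly between $1/2$ and $2v_\infty\approx0.654$, and every
rate in this interval occurs for some $l$. Thus the slowdown found in \cite{PTE} persists at
all distances. We do not prove stability, and we do not exclude additional terraces with
non-monotone waves.

The paper is organized as follows. Section~\ref{sec:statement} contains the model, the
theorems and a scheme of the proof. In Section~\ref{sec:apriori} we obtain a priori
inequalities for monotone waves. In Section~\ref{sec:existence} we use them to prove existence
and uniqueness, first of the waves and then of the terrace. Open questions are discussed in
Section~\ref{sec:discussion}. Appendix~\ref{ap:tails} treats the behavior of the waves at
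infinity.

\section{Problem statement and main result}\label{sec:statement}

\subsection{Two-tubes IPM model: definition and main theorem}

Let $c_{1,2}(t,y)$ and $u_{1,2}(t,y)$, $y\in\R$, denote the concentrations and velocities in
the tubes, and let $q(t,y)$ be the pressure drop between them. The \emph{two-tubes IPM
equations} of \cite{PTE} are
\begin{gather}
 \partial_tc_1+\partial_y(u_1c_1)-\partial_{yy}c_1=-f,\qquad
 \partial_tc_2+\partial_y(u_2c_2)-\partial_{yy}c_2=f,\label{eq:m1}\\
 f=-\frac{q}{l^2}\,c_1\ \text{ if }q\le0,\qquad f=-\frac{q}{l^2}\,c_2\ \text{ if }q\ge0,\\
 \partial_yq=u_1-u_2+c_1-c_2,\qquad \partial_yu_1=\frac q{l^2},\qquad u_1+u_2=0.\label{eq:m3}
\end{gather}
They are invariant under renumbering of the tubes and under a reflection:
\begin{align}
 (c_1,c_2,u_1,u_2,q)(t,y)&\mapsto(c_2,c_1,u_2,u_1,-q)(t,y),\label{eq:swap}\\
 (c_1,c_2,u_1,u_2,q)(t,y)&\mapsto(-c_2,-c_1,u_1,u_2,-q)(t,-y).\label{eq:reflect}
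\end{align}
A \emph{traveling wave} with speed $v$ is a classical solution $(c_1,c_2,u_1,u_2,q)$ that
depends only on $\xi=y-vt$ and has finite limits as $\xi\to\pm\infty$. It \emph{starts} at its
limit at $-\infty$ and \emph{ends} at its limit at $+\infty$. Waves that differ by a shift of
$\xi$ are identified. Put
\[
 \sigma_0=(-1,-1,0,0,0),\qquad \sigma_2=(1,1,0,0,0).
\]

\begin{definition}
A traveling wave is \textbf{monotone} if $q$ does not change sign, or equivalently if $u_1$ is
monotone. A \textbf{monotone terrace} is a pair of monotone traveling waves with speeds
$v_1\le v_2$, the first from $\sigma_0$ to some state $\sigma_1$ and the second from
$\sigma_1$ to $\sigma_2$.
\end{definition}

The function
\begin{equation}\label{eq:Gamma}
 \Gamma(\theta)=2(1+\theta)\ln\frac{1+\theta}2-\theta
\end{equation}
satisfies $\Gamma(1)=-1$ and $\Gamma'\ge1$ on $[1,\infty)$. Let $\theta_\infty\approx1.7491$ be
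its only zero there, and let $v_\infty=\theta_\infty^{-2}\approx0.3269$.

\begin{theorem}\label{thm:main}
For every $l>0$ the equations \eqref{eq:m1}--\eqref{eq:m3} have exactly two monotone terraces.
They are exchanged by \eqref{eq:swap}, and their speeds and intermediate states have the form
\[
 v_2=-v_1=v^*(l),\qquad \sigma_1=\pm(c^*,-c^*,-c^*,c^*,0),\qquad c^*=\sqrt{v^*(l)}.
\]
The function $v^*$ is smooth on $(0,\infty)$ and satisfies
\[
 \frac14<v^*(l)<v_\infty .
\]
Moreover,
\[
 v^*(l)=\frac14+\frac{l^2}{896}+o(l^2)\quad\text{as }l\to0,\qquad
 v^*(l)=v_\infty+O(1/l)\quad\text{as }l\to\infty .
\]
\end{theorem}

\subsection{Scheme of proof of the main theorem}

As in \cite{PTE}, we first describe single waves and then join them.

\medskip\noindent Step I. \textit{Traveling wave solutions.} By \eqref{eq:reflect} it is enough
to consider waves that end at $\sigma_2$.

\begin{theorem}\label{thm:TW}
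There is a smooth function $\theta:(0,\infty)\to(\theta_\infty,2)$ with the following
properties.
\begin{itemize}
\item[A)] Let $l>0$. For $v\le0$ no nonconstant monotone wave with speed $v$ ends at
$\sigma_2$. For $v>0$ there are exactly two, exchanged by \eqref{eq:swap}. The one with
$q\le0$ starts at
\begin{equation}\label{eq:state}
 \Bigl(1-U-\frac{U^2}v,\ 1+U-\frac{U^2}v,\ U,\ -U,\ 0\Bigr),\qquad
 U=v\,\theta\Bigl(\frac{l^2v^2}2\Bigr).
\end{equation}
Along it $c_1$ and $c_2$ increase strictly, and $u_1$ is positive and log-concave.
\item[B)] $\theta(\eps)+2\eps\theta'(\eps)\ge1$ for all $\eps>0$.
\item[C)] $\theta(\eps)=2-\eps/7+o(\eps)$ as $\eps\to0$, and
$\theta(\eps)\le\theta_\infty+5\eps^{-1/2}$ for all $\eps>0$.
\end{itemize}
\end{theorem}

After rescaling, the traveling wave system depends only on $\eps=l^2v^2/2$, and $\eps=0$ is the
TFE case. We show that the number of monotone waves does not depend on $\eps\in[0,\infty)$.
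Continuation from a local problem was used for other nonlocal fronts in \cite{BFRW}.

The main difficulty is to prove that every monotone wave is nondegenerate, because the
linearized system is not cooperative. We first show that the velocity of every monotone wave
is log-concave (Lemma~\ref{lm:logconcave}). The resulting pointwise bounds give a Harnack-type
inequality for nonnegative solutions of the linearized system (Lemma~\ref{lm:harnack}). This
inequality replaces the strong maximum principle in a linear version of the sliding method of
Berestycki and Nirenberg \cite{BN}, and yields both nondegeneracy and item~B.

\medskip\noindent Step II. \textit{Propagating terrace.} Item B and the bound $\theta<2$ imply
that $U$ and $U^2/v$ in \eqref{eq:state} increase strictly with $v$. The first fact forces the
two waves of a terrace to be reflections of each other. The second determines their speed.

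\section{Analysis of monotone traveling waves}\label{sec:apriori}

We often use the following observation. Let $\nu>0$ be continuous with a positive limit at
$-\infty$, and let $h$ grow at most linearly at $-\infty$. Then
\begin{equation}\label{eq:relax}
 h'+\nu h=\varphi\quad\Longrightarrow\quad
 h(\xi)=\int_{-\infty}^\xi\exp\Bigl(-\int_s^\xi\nu\Bigr)\varphi(s)\,ds .
\end{equation}
So $h(\xi)$ is a weighted mean of $\varphi/\nu$ over $(-\infty,\xi]$. In particular, if
$\varphi/\nu$ is nondecreasing, then $h\le\varphi/\nu$ and $h$ is nondecreasing.

For $\eps\ge0$ and bounded continuous $\omega$, the only bounded solution of
$\phi-\eps\phi''=\omega$ is
\[
 K_\eps\omega(\xi)=\frac12\int_\R e^{-|s|}\,\omega(\xi-\sqrt\eps\,s)\,ds .
\]

\subsection{Traveling wave dynamical system. Derivation}

Consider a nonconstant monotone wave that ends at $\sigma_2$. By \eqref{eq:swap} we may assume
$q\le0$. With $'=\partial_\xi$ and $\eps=l^2/2$, put
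\begin{gather*}
 u=u_1,\qquad z=-u'\ge0,\qquad w=\frac{c_2-c_1}2,\qquad U=u(-\infty),\\
 A=1-c_1,\qquad B=1-c_2=A-2w,\qquad g_i=c_i',\qquad F=vA-g_1 .
\end{gather*}

\begin{lemma}\label{lm:system}
We have $0<v<U$, and $(u,z,w,F,g_1)$ is a heteroclinic trajectory of
\begin{equation}\label{eq:sys}
 u'=-z,\quad \eps z'=w-u,\quad w'=F-(v+u)w,\quad F'=-ug_1,\quad g_1'=(u-v)g_1
\end{equation}
from $(U,0,U,U(v+U),0)$ to the origin. The functions $u,w,F,A,B,g_1,g_2$ are positive.
Conversely, every such trajectory with $0<v<U$ and $z\ge0$ comes from a monotone wave, and this
wave starts at the state \eqref{eq:state} with $U=u(-\infty)$.
\end{lemma}

\begin{proof}
Since $f=zc_1$, the equations \eqref{eq:m1}--\eqref{eq:m3} become
\begin{equation}\label{eq:g}
 g_1'=(u-v)g_1,\qquad g_2'+(v+u)g_2=2wz,\qquad u-\eps u''=w .
\end{equation}
The wave has limits at $\pm\infty$, so by these equations its derivatives tend to zero there.
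As $2w'=g_2-g_1$, both $F$ and $w'+(v+u)w$ have derivative $-ug_1$. Both vanish at $+\infty$,
so they coincide. This gives \eqref{eq:sys} and the limits.

If $U=0$, then $u=w=0$ and $c_1=c_2$ is a bounded solution of $c''+vc'=0$, so the wave is
constant. Hence $U>0$. If $g_1\equiv0$, then $F\equiv0$, $v=-U$ and $w'=(U-u)w$, so $w$ cannot
go from $U$ to $0$. Hence $g_1=g_1(0)\exp\int_0^\xi(u-v)$ has a strict sign. It is integrable,
which forces $0<v<U$. Its integral is $A(-\infty)=U(v+U)/v$, so $g_1>0$.

It follows that $F=\int_\xi^\infty ug_1\ge0$ and $w>0$ by \eqref{eq:relax}. Then
$u=K_\eps w>0$ and $F>0$. The function $z\ge0$ is analytic and not identically zero, so $g_2>0$
by \eqref{eq:relax}. Hence $A,B>0$. For the converse, put $A=(F+g_1)/v$, $B=A-2w$ and reverse
the computation.
\end{proof}

The substitution $(u,w,A)(\xi)=v\,(\hat u,\hat w,\hat A)(v\xi)$ replaces $(\eps,v)$ by
$(\eps v^2,1)$. So from now on $v=1$ unless stated otherwise.

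\begin{definition}
A \textbf{profile} with parameter $\eps\ge0$ is a heteroclinic trajectory as in
Lemma~\ref{lm:system} with $v=1<U$, $z\ge0$ and $u(0)=1$. For $\eps=0$ the system
\eqref{eq:sys} is understood as the three-dimensional system obtained by putting $w=u$.
\end{definition}

\subsection{Traveling wave dynamical system. Analysis}

For a profile, define
\[
 \zeta=\frac zu,\qquad P_i=\frac{g_i}{2w},\qquad m=-\frac{w'}w=P_1-P_2,\qquad
 n=\frac Fw=1+u-m>0 .
\]
By \eqref{eq:g},
\begin{equation}\label{eq:P}
 P_1'=(2u-n)P_1,\qquad P_2'=z-nP_2 .
\end{equation}
Next put
\[
 D=u^2-\eps z^2,\qquad \Lambda=uw-D=\eps u^2\zeta',\qquad G=2uw-F=w(2u-n),\qquad I=D-G .
\]
These functions vanish at $+\infty$, and differentiation gives
\begin{equation}\label{eq:id}
 D'=-2wz,\qquad \Lambda'=uw(\zeta-m),\qquad G'=2uw(P_2-\zeta),\qquad I'=-ug_2 .
\end{equation}
Thus $I>0$. Directly from the definitions,
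\begin{equation}\label{eq:H}
 w(1-m)=\Lambda+I,\qquad I(-\infty)=U .
\end{equation}
For a smooth function $\psi=\psi(u)$, integration of $(\psi g_2)'$ yields
\begin{equation}\label{eq:test}
 \int_\xi^\infty\bigl(z\psi_u+(1+u)\psi\bigr)g_2=(\psi g_2)(\xi)+\int_\xi^\infty2wz\psi .
\end{equation}
Finally, $Q=3g_2-g_1=(A-3B)'$ satisfies
\begin{equation}\label{eq:Q}
 Q'+(1+2u)Q=6\Lambda' .
\end{equation}
For $\eps=0$ this is the identity behind one of the invariant half-planes of
\cite[Proposition~1]{PTE}. In that case it gives $Q=0$, hence $A=3u$ and $2u'=u^2-2u$. So the
only profile with $\eps=0$ is the wave found in \cite{PTE}:
\begin{equation}\label{eq:TFE}
 u=w=B=\frac A3=\frac2{1+e^\xi},\qquad g_2=z,\qquad \zeta=1-\frac u2,\qquad n=\frac{3u}2 .
\end{equation}

We use the maximum principle in the following form. If $\phi-\eps\phi''=\omega$, then
$\chi=\phi/u$ and $\Omega=\omega/w$ satisfy $\eps(u^2\chi')'=uw(\chi-\Omega)$. Therefore
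\begin{equation}\label{eq:max}
 \Omega\ge\chi\ \text{ at a local maximum of }\chi,\qquad
 \Omega\le\chi\ \text{ at a local minimum of }\chi .
\end{equation}
For $\phi=z$ we have $(\chi,\Omega)=(\zeta,m)$. The next lemma is proved in
Appendix~\ref{ap:tails}.

\begin{lemma}\label{lm:tails}
Consider a profile.
\begin{itemize}
\item[(i)] There are $C,\delta>0$ such that $|u|+|(e^\xi w)'|\le Ce^{-\delta\xi}$ and
$A\le Ce^{-\xi}$ for $\xi\ge0$.
\item[(ii)] Let $\phi$ be the $u$-component of a nonzero solution of the linearization of
\eqref{eq:sys} along the profile. If this solution tends to zero at $-\infty$, then
$\phi\sim c|\xi|^je^{\lambda\xi}$ and $\phi'/\phi\to\lambda$ at $-\infty$, for some $c\ne0$,
$j\in\{0,1\}$ and $\lambda>0$. For $\phi=z$ we have $\lambda\le U-1$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:first}
A profile with $\eps>0$ satisfies
\[
 \zeta<\zeta(+\infty)=\min(1,\eps^{-1/2}),\qquad m<1\ \ (\text{that is, }n>u),\qquad U<11/5 .
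\]
\end{lemma}

\begin{proof}
At a local maximum of $\zeta$ we have $\Lambda=0$, so $\zeta\le m<1$ by \eqref{eq:max} and
\eqref{eq:H}. Suppose that $\zeta$ reaches $1$. Since $\zeta(-\infty)=0$, it must increase
strictly from then on. Then $\Lambda\ge0$ and $m<1$ for large $\xi$, so $w$ and $u=K_\eps w$
are bounded below by a multiple of $e^{-\xi}$. This contradicts $\zeta(+\infty)>1$. Hence
$\zeta<1$.

By \eqref{eq:id} and \eqref{eq:H}, the derivative of $w(1-m)$ is $uw(\zeta-m)-ug_2$, which is
negative wherever $m\ge1$. Since $w(1-m)\to0$ at $+\infty$, we get $m<1$.

So $e^\xi w$ increases, and it has a finite limit by Lemma~\ref{lm:tails}. Put
$\mu=\eps^{-1/2}$ and $w_\pm(\xi)=\int_0^\infty\mu e^{-\mu s}w(\xi\pm s)\,ds$. Then
$\zeta=\mu(w_--w_+)/(w_-+w_+)<\mu$. At $+\infty$ the ratio $w_+/w$ tends to $\mu/(\mu+1)$,
while $w_-/w$ tends to $\mu/(\mu-1)$ if $\mu>1$ and to $+\infty$ otherwise. Thus
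$\zeta\to\min(1,\mu)$.

The function $\psi=1-(1-e^{-u})/u$ is increasing and solves $u\psi_u+(1+u)\psi=u$. Use it in
\eqref{eq:test} with $\xi=-\infty$. Since $z<u$ and $2wz=2uz+\eps(z^2)'$,
\[
 U=\int_\R ug_2\ge\int_\R2wz\psi=\int_0^U2s\psi(s)\,ds+\eps\int_\R z^3\psi_u
 \ge U^2-2U+2-2e^{-U}.
\]
Hence $(U-1)(U-2)\le2e^{-U}$. This fails for $U\ge11/5$, because $2e^{-11/5}<0.23<6/25$.
\end{proof}

\subsection{Traveling wave dynamical system. Log-concavity}

\begin{lemma}\label{lm:growth}
Suppose that $\zeta'\ge0$ on $(-\infty,\xi_*]$, $G(\xi_*)\ge0$ and $z'(\xi_*)\le0$. Then
$z'\le(U-1)z$ on $(-\infty,\xi_*]$.
\end{lemma}

\begin{proof}
We work on $(-\infty,\xi_*]$, where $z>0$. By \eqref{eq:P} and Lemma~\ref{lm:first},
\begin{equation}\label{eq:P2zeta}
 (P_2-\zeta)'+n(P_2-\zeta)=(u-n)\zeta-\zeta'\le0,\qquad\text{so}\qquad P_2\le\zeta .
\end{equation}
Therefore $G'\le0$ and $G\ge0$, that is, $n\le2u$. By \eqref{eq:P},
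\begin{equation}\label{eq:Pmon}
 P_1'\ge0,\qquad P_2'\ge u(\zeta-2P_2).
\end{equation}

Suppose that $\lambda:=\sup z'/z>U-1$. By Lemma~\ref{lm:tails} the supremum is attained at some
$\xi_0<\xi_*$. For $\phi=\lambda z-z'\ge0$ the functions in \eqref{eq:max} are $\chi=\phi/u$ and
\[
 \Omega=\frac{w''-\lambda w'}w=(\lambda+1-u)P_1+E,\qquad E:=z-(\lambda+1+u)P_2 .
\]
From \eqref{eq:P} we compute
\begin{equation}\label{eq:EOmega}
 E'+nE=z(2P_2-P_1)-u\chi,\qquad
 \Omega'+n\Omega=u\bigl[2(\lambda+1-u)P_1+2\zeta P_2-\chi\bigr].
\end{equation}
The first equation gives $(E-2\zeta P_2)'+n(E-2\zeta P_2)\le2z(P_2-\zeta)\le0$, so
$E\le2\zeta P_2$.

The function $\chi$ vanishes at $-\infty$ and at $\xi_0$. Let $\xi_1<\xi_0$ be a point of its
maximum on $(-\infty,\xi_0]$. We claim that
\[
 E(\xi_1)\le2\zeta(\xi)P_2(\xi)\qquad\text{for }\xi\in[\xi_1,\xi_0].
\]
If $\zeta\le2P_2$ at $\xi_1$, then $E\le(u-\lambda-1)P_2\le0$ at $\xi_1$. Otherwise
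\eqref{eq:Pmon} and $\zeta'\ge0$ give $P_2(\xi)\ge P_2(\xi_1)$, and the claim follows from
$E\le2\zeta P_2$.

The function $(\lambda+1-u)P_1$ is positive and nondecreasing. So on $[\xi_1,\xi_0]$ we have
\[
 \chi\le\chi(\xi_1)\le\Omega(\xi_1)\le(\lambda+1-u)P_1+2\zeta P_2 ,
\]
and $\Omega'+n\Omega>0$ by \eqref{eq:EOmega}. Since $\Omega(\xi_1)\ge0$, we get
$\Omega(\xi_0)>0$. But $\chi(\xi_0)=0$ is a local minimum, which contradicts \eqref{eq:max}.
\end{proof}

\begin{lemma}\label{lm:logconcave}
Every profile satisfies $\zeta'\ge0$ on $\R$, that is, $u$ is log-concave.
\end{lemma}

\begin{proof}
By \eqref{eq:TFE} we may assume $\eps>0$. Near $-\infty$ we have $\zeta'=\zeta(z'/z+\zeta)>0$
by Lemma~\ref{lm:tails}. Suppose that the largest half-line $(-\infty,\xi_1]$ on which
$\zeta'\ge0$ has $\xi_1<\infty$. By analyticity, $\Lambda$ and $\Lambda'$ are negative just to
the right of $\xi_1$. As $\Lambda(+\infty)=0$, the function $\Lambda'$ has a first zero
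$\xi_2>\xi_1$. Then $\zeta'<0$ on $(\xi_1,\xi_2]$. At $\xi_2$ we have $\Lambda'=0$ and
$\Lambda''\ge0$, that is, $m=\zeta$ and $m'\le\zeta'<0$. By \eqref{eq:P},
\[
 m'=2uP_2+u(m-\zeta)-m(1-m).
\]
With $b=1-\zeta(\xi_2)$ this gives
\begin{equation}\label{eq:fail}
 2uP_2<b(1-b)\qquad\text{at }\xi_2 .
\end{equation}
We obtain a contradiction by estimating $W=z-(2+\frac65u)P_2$ at $\xi_2$, first from the right
and then from the left.

\medskip\noindent\textbf{Step 1: $W(\xi_2)>0$.}
Let $\psi(u)$ be increasing and satisfy $z\psi_u+(1+u)\psi\ge u$ on $[\xi,\infty)$. By
\eqref{eq:test} and \eqref{eq:id}, $I\le\psi\cdot(g_2+D)$ at $\xi$. By \eqref{eq:H},
\begin{equation}\label{eq:future}
 1-m\le\psi\cdot(2P_2+u)+(1-\psi)\Lambda/w\qquad\text{at }\xi .
\end{equation}
In the rest of this step $u$ and $P_2$ denote the values at $\xi_2$. Apply \eqref{eq:future} at
$\xi_2$ with $\psi(s)=s/(1+s)$. With \eqref{eq:fail} we get $b(1+u)<b(1-b)+u^2$, that is,
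$b^2+ub<u^2$. Hence
\begin{equation}\label{eq:58}
 b<\tfrac58u .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 b\bigl(1+\tfrac35u\bigr)\le u^2 .
\end{equation}
For $u\ge1$ this follows from \eqref{eq:58}. Let $u<1$. By Lemma~\ref{lm:first}, the minimum
$\zeta_3$ of $\zeta$ on $[\xi_2,\infty)$ is attained at some $\xi_3>\xi_2$. There $\Lambda=0$
and $m\le\zeta_3$. The function $\psi(s)=s/d$, where $d=1+\zeta_3+\frac23s$, is admissible in
\eqref{eq:future} at $\xi_3$, because
\[
 \zeta_3s\psi'(s)+(1+s)\psi(s)-s=\frac{s^2(d-2\zeta_3)}{3d^2}\ge0 .
\]
Write $u(\xi_3)=x=(1-\tau)u$ with $0<\tau<1$. Since $P_2'\le z$, we have
$P_2(\xi_3)\le P_2+u-x$. So \eqref{eq:future} and \eqref{eq:fail} give
\[
 (1-\zeta_3)\bigl(1+\zeta_3+\tfrac23x\bigr)\le x(2P_2+2u-x)\le(1-\tau)b(1-b)+(1-\tau^2)u^2 .
\]
The left side is decreasing in $\zeta_3\in[0,1-b]$, so we may replace $\zeta_3$ by $1-b$. We
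obtain
\[
 b\bigl[1+\tau(1-b)+\tfrac23u(1-\tau)\bigr]\le(1-\tau^2)u^2 .
\]
By \eqref{eq:58} and $u<1$ we have $1-b-\frac23u\ge-\frac13u$. Hence the square bracket exceeds
$(1-\tau^2)(1+\frac35u)$ by
\[
 \tfrac1{15}u+\tau\bigl(1-b-\tfrac23u\bigr)+\tau^2\bigl(1+\tfrac35u\bigr)
 \ge u\bigl(\tfrac1{15}-\tfrac13\tau+\tau^2\bigr)>0 .
\]
This proves \eqref{eq:claim}. By \eqref{eq:fail} and \eqref{eq:claim},
$(2+\frac65u)P_2<(1-b)u=z(\xi_2)$, as required.

\medskip\noindent\textbf{Step 2: contradiction.}
Let $(\xi_0,\xi_2]$, $\xi_0\ge-\infty$, be the largest interval of this form on which $W>0$.
Then $W\to0$ at $\xi_0$. On this interval $\zeta>2P_2$, because $u<5/2$. Hence $G'<0$ and
$(P_2/P_1)'=(z-2uP_2)/P_1>0$. At $\xi_2$ we have $G=w(u-b)>0$ and $P_1=\zeta+P_2>3P_2$.
Therefore, on $(\xi_0,\xi_2]$,
\[
 G>0\ \ (\text{that is, }m>1-u),\qquad m>2P_2 .
\]
Also $z'\le(U-1)z$ on $(\xi_0,\xi_2]$. Indeed, $z'=u\zeta'-\zeta z\le0$ on $[\xi_1,\xi_2]$, and
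if $\xi_0<\xi_1$, then Lemma~\ref{lm:growth} applies with $\xi_*=\xi_1$. Using \eqref{eq:P} and
$U<11/5$, we find
\[
 W'+nW\le z\bigl(U-2-\tfrac15u-m+\tfrac65P_2\bigr)\le z\bigl(\tfrac15(1-u)-\tfrac25m\bigr)\le0 .
\]
So $W\ge W(\xi_2)>0$ on $(\xi_0,\xi_2]$, which contradicts $W\to0$ at $\xi_0$.
\end{proof}

\begin{proposition}\label{prop:bounds}
Every profile satisfies
\[
 0<\zeta<1,\qquad u<n\le2u,\qquad A\le3w,\qquad z'\le z,\qquad g_2\ge\frac{wz}U .
\]
Moreover, $U\le2$, with equality only for $\eps=0$.
\end{proposition}

\begin{proof}
For $\eps=0$ this follows from \eqref{eq:TFE}, so let $\eps>0$. The inequalities $0<\zeta<1$
and $u<n$ follow from Lemmas~\ref{lm:tails}, \ref{lm:first} and~\ref{lm:logconcave}. Now
\eqref{eq:P2zeta} holds on $\R$, so $G$ decreases to zero and $n\le2u$. There are arbitrarily
large points with $z'\le0$, so Lemma~\ref{lm:growth} gives $z'\le(U-1)z$ on $\R$. Since
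$n'=nm-2uP_1\le(n-2u)P_1\le0$, we have $n\le1+U$. Hence
\[
 (z-2UP_2)'+n(z-2UP_2)=z'+(n-2U)z\le0,
\]
and $z\le2UP_2$. This is the bound for $g_2$.

Fix $\xi_*\in[-\infty,\infty)$. The bounded solution of
$-\Psi'+(1+2u)\Psi=\mathbf 1_{\{\xi>\xi_*\}}$ is
\[
 \Psi(\xi)=\int_0^\infty\mathbf 1_{\{\xi+\tau>\xi_*\}}
 \exp\Bigl(-\int_0^\tau\bigl(1+2u(\xi+s)\bigr)ds\Bigr)d\tau ,
\]
and it is strictly increasing. Multiplying \eqref{eq:Q} by $\Psi$ and integrating by parts, we
get
\begin{equation}\label{eq:A3B}
 (A-3B)(\xi_*)=6\int_\R\Psi'\Lambda=6\eps\int_\R\Psi'u^2\,d\zeta>0 .
\end{equation}
Since $A-3B=2(3w-A)$, we have $A<3w$. For $\xi_*=-\infty$ the left side equals $2U(2-U)$, so
$U<2$. In particular $z'\le z$.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

In this section we study the linearized system (Section~\ref{sec:linear}), prove
Theorem~\ref{thm:TW} (Sections~\ref{sec:continuation} and~\ref{sec:limits}), and deduce
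Theorem~\ref{thm:main} (Section~\ref{sec:terrace}).

\subsection{Linearized system}\label{sec:linear}

Fix a profile with $\eps\ge0$ and a number $\alpha\in\{0,1\}$. Consider the system
\begin{equation}\label{eq:lin}
\begin{gathered}
 \phi-\eps\phi''=\omega,\qquad \pi'=\phi,\qquad
 \omega'+(1+u)\omega+w\phi=F\pi+J+\alpha N,\\
 J:=\int_\xi^\infty A\phi,\qquad N:=1+u-B .
\end{gathered}
\end{equation}
We require $\phi$ and $\omega$ to have a common finite limit at $-\infty$ and to tend to
$\alpha$ at $+\infty$. As shown in Section~\ref{sec:continuation}, $\alpha=0$ corresponds to
variations of the wave at fixed speed, and $\alpha=1$ to a variation of the speed. Translation
gives the solution $(\phi,\omega,\pi)=(z,-w',1-u)$ with $\alpha=0$.

We need two lemmas on the coefficients. Put $\rho=g_1/A$. Since $F=\int_\xi^\infty ug_1\le uA$,
\begin{equation}\label{eq:rho}
 \rho=1-F/A\ge1-u,\qquad \rho'=\rho(\rho+u-1)\ge0 .
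\end{equation}
Let $R$ be the solution of $R'+nR=1/w$ that is bounded at $-\infty$, and let $\kappa=AR$.

\begin{lemma}\label{lm:kappa}
The functions $\kappa$ and $R$ are nondecreasing, $\kappa(-\infty)=1$, and
\[
 0<\kappa-1\le\frac{2\rho}u,\qquad \kappa\le\frac3{1+u}.
\]
\end{lemma}

\begin{proof}
Put $S=A-w$ and $\eta=\rho S/A$. Then $\kappa'+(n+\rho)\kappa=A/w$, and
\[
 \frac{A/w}{n+\rho}=\frac A{F+\rho w}=\frac1{1-\eta}.
\]
From $S'=uw-S$, $F\le2uw$ and $A^2\ge4wS$ we get
\[
 \frac{\eta'}\eta=\frac{uA}S-\frac{2F}A\ge\frac{u(A^2-4wS)}{AS}\ge0 .
\]
By \eqref{eq:relax}, $\kappa$ is nondecreasing and $1<\kappa\le1/(1-\eta)$. Hence $R=\kappa/A$
is nondecreasing, $\kappa(-\infty)=1$, and $\kappa-1\le\rho S/F\le2\rho/u$ by
Proposition~\ref{prop:bounds}. Finally, $(wR)'+(1+u)wR=1$, so $wR\le1/(1+u)$ by
\eqref{eq:relax}. It remains to use $A\le3w$.
\end{proof}

\begin{lemma}\label{lm:source}
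The function $N/F$ is nondecreasing.
\end{lemma}

\begin{proof}
Put $\beta=ug_1/F$ and $s=1-w/U$. By Proposition~\ref{prop:bounds},
\begin{equation}\label{eq:NF}
 F\,(N/F)'=g_2-z+\beta N\ge\beta N-sz .
\end{equation}
Integrate $g_2\ge-D'/(2U)$ from $-\infty$ and use $D\le u^2$. This gives
\[
 B\le U^2-\tfrac32U+\frac{u^2}{2U}\le1+\frac{u^2}4,
\]
because the middle expression increases with $U$ for $U\ge\max(u,1)$, and $U\le2$. Hence
$N\ge u(1-u/4)>0$. By \eqref{eq:NF} it remains to consider points where $s>0$.

We use two lower bounds for $\beta$. The function $-(\ln ug_1)'=\zeta+1-u$ is nondecreasing.
So $ug_1=\int_\xi^\infty(\zeta+1-u)ug_1\ge(\zeta+1-u)F$, that is,
\begin{equation}\label{eq:beta1}
 \beta\ge\zeta+1-u .
\end{equation}
Next let $a=\int_{-\infty}^\xi g_1$. Then $g_1\le(U-1)a\le a$. Together with $z'\le z$ this
gives
\[
 \bigl(g_1-(u-1+\tfrac12z)a\bigr)'=(z-\tfrac12z')a-\tfrac12zg_1\ge0,
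\]
so $g_1\ge(u-1+\frac12z)a$. Also $a\ge2(U-w)=2Us$, because $g_1\ge-2w'$. Using $F\le2uw$ and
$g_1>0$, we get
\begin{equation}\label{eq:beta2}
 (1-s)\beta\ge\frac{g_1}{2U}\ge s\bigl(u-1+\tfrac12z\bigr).
\end{equation}
Adding $s$ times \eqref{eq:beta1} to \eqref{eq:beta2} gives $\beta\ge s\zeta(1+u/2)$. Therefore
$\beta N\ge sz(1+u/2)(1-u/4)\ge sz$, since $u\le2$.
\end{proof}

\begin{lemma}\label{lm:harnack}
There is $\gamma\in(0,1)$, depending only on the profile, such that every solution of
\eqref{eq:lin} with $\phi\ge0$ satisfies
\[
 \frac{\phi(\xi)}{u(\xi)}\ge(1-\gamma)\sup_{s\le\xi}\frac{\phi(s)}{u(s)},\qquad\xi\in\R .
\]
\end{lemma}

\begin{proof}
Put $\chi=\phi/u$ and $\Omega=\omega/w$.

\medskip\noindent\textbf{Step 1: bound on the decrease of $\Omega$.}
We find $\gamma<1$ such that
\begin{equation}\label{eq:drop}
 \xi_1<\xi_2\ \text{ and }\ \chi\le M\text{ on }(-\infty,\xi_2]\quad\Longrightarrow\quad
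 \Omega(\xi_1)-\Omega(\xi_2)\le\gamma M .
\end{equation}
The last equation of \eqref{eq:lin} reads
\begin{equation}\label{eq:Omega}
 \Omega'+n\Omega=n\pi+J/w-\phi+\alpha nN/F .
\end{equation}
Let $Z$ be the solution of $Z'+nZ=nN/F$ that is bounded at $-\infty$. It is nondecreasing by
Lemma~\ref{lm:source}. Define $\Theta$ by
\[
 \Omega=\pi+RJ+\alpha Z+\Theta .
\]
Then $\Theta$ grows at most linearly at $-\infty$, and $\Theta'+n\Theta=(\kappa-2)\phi$. Since
$R$ and $Z$ are nondecreasing and $J\ge0$,
\[
 \Omega(\xi_1)-\Omega(\xi_2)\le T_1+T_2,\qquad
 T_1=\int_{\xi_1}^{\xi_2}\bigl(R(\xi_1)A-1\bigr)\phi,\qquad T_2=\Theta(\xi_1)-\Theta(\xi_2).
\]
By \eqref{eq:rho}, $A(\xi_1+\tau)\le A(\xi_1)e^{-\rho(\xi_1)\tau}$ for $\tau\ge0$. Hence
\[
 T_1\le M\gamma_1(\xi_1),\qquad
 \gamma_1=u\int_0^\infty(\kappa e^{-\rho\tau}-1)_+\,d\tau=\frac u\rho(\kappa-1-\ln\kappa).
\]
With $k(s)=\exp(-\int_s^{\xi_2}n)$ we have
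\[
 T_2=\bigl(1-k(\xi_1)\bigr)\Theta(\xi_1)+\int_{\xi_1}^{\xi_2}k\,(2-\kappa)\phi .
\]
Here $0\le\phi\le Mu\le Mn$, and $\kappa$ is nondecreasing. So
$\Theta(\xi_1)\le M(\kappa(\xi_1)-2)_+$ by \eqref{eq:relax}, and the integral is at most
$M(2-\kappa(\xi_1))_+(1-k(\xi_1))$. Thus
\[
 T_2\le M\gamma_2(\xi_1),\qquad
 \gamma_2(\xi)=|\kappa(\xi)-2|\Bigl(1-\exp\Bigl(-\int_\xi^\infty n\Bigr)\Bigr).
\]

We check that $\gamma_1+\gamma_2<1$ at every point. If $\kappa\le2$, then
Lemma~\ref{lm:kappa} gives
\[
 \gamma_1<\frac{u(\kappa-1)^2}{2\rho}\le\kappa-1,\qquad \gamma_2\le2-\kappa .
\]
If $\kappa>2$, then $u\le(3-\kappa)/\kappa$ by Lemma~\ref{lm:kappa}, so
$u/\rho\le(3-\kappa)/(2\kappa-3)$ by \eqref{eq:rho}. As $\kappa-1-\ln\kappa<2\kappa-3$, we get
$\gamma_1<3-\kappa$, while $\gamma_2\le\kappa-2$.

It remains to make the bound uniform. The function $\gamma_1+\gamma_2$ is continuous. It tends
to zero at $+\infty$, because $u$ and $n\le2u$ decay exponentially. For $\xi_1$ near $-\infty$
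we have $\gamma_1\le\kappa-1\to0$ and $\Theta(\xi_1)\le0$, so
$T_2\le M\sup_\R\frac un(2-\kappa)_+$. This supremum is less than $1$: we have $u<n$, the ratio
$u/n$ tends to $U/(1+U)$ at $-\infty$, and $\kappa\ge\kappa(0)>1$ on $[0,\infty)$. This proves
\eqref{eq:drop}.

\medskip\noindent\textbf{Step 2: maximum principle.}
Fix $\xi$ with $\chi(\xi)<M:=\sup_{s\le\xi}\chi(s)$. Let $(\xi_-,\xi_+)$ be the component of
$\{\chi<M\}$ that contains $\xi$. Then $\chi\le M$ on $(-\infty,\xi_+)$. If $\xi_-$ is finite,
it is a local maximum of $\chi$, so $\Omega(\xi_-)\ge M$. Otherwise
$\Omega(-\infty)=\chi(-\infty)=M$. In both cases \eqref{eq:drop} gives $\Omega\ge(1-\gamma)M$
on $(\xi_-,\xi_+)$. So $h=\phi-(1-\gamma)Mu$ satisfies $h-\eps h''\ge0$ on this interval. Its
limits at both ends, finite or infinite, are nonnegative. Hence $h(\xi)\ge0$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Let $(\phi,\omega,\pi)$ solve \eqref{eq:lin}.
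\begin{itemize}
\item[(i)] If $\alpha=0$, then $\phi$ is a constant multiple of $z$.
\item[(ii)] If $\alpha=1$, then $\phi(-\infty)\le0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $Y=\phi/z$. At $+\infty$ we have $\pi=O(\xi)$, so by Lemma~\ref{lm:tails} and
\eqref{eq:lin} the functions $\omega$ and $\phi=K_\eps\omega$ decay exponentially. Then the
right side of \eqref{eq:Omega} is integrable at $+\infty$. Hence $|\omega|\le Cw$ and
$|\phi|\le Cu$ on $\R$. Since $\zeta$ is positive and nondecreasing, $Y$ is bounded on every
right half-line.

The limit $Y(-\infty)\in[-\infty,\infty]$ exists. This is clear if $\phi(-\infty)\ne0$. If
$\phi(-\infty)=0$, it follows from Lemma~\ref{lm:tails}(ii). Indeed,
$(\phi,-\phi',\omega,F\pi+J,g_1\pi)$ solves the linearization of \eqref{eq:sys}. Its fourth
component has a derivative that is integrable at $-\infty$, and its limit there is zero by
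\eqref{eq:lin}. So the whole solution tends to zero.

Suppose that $Y$ is not constant. After changing the sign of the solution if necessary,
$\tau=\inf Y$ is finite and $\tau<Y(-\infty)$. Then $\phi-\tau z$ is nonnegative, is positive
near $-\infty$, and is the first component of a solution of \eqref{eq:lin}. By
Lemma~\ref{lm:harnack} and $\zeta<1$, the function $Y-\tau\ge(\phi-\tau z)/u$ has a positive
lower bound on every right half-line. It also has one near $-\infty$. This contradicts the
definition of $\tau$.

(ii) Suppose that $\phi(-\infty)>0$. Then $\phi/z\to+\infty$ at both ends, so $\phi/z$ attains
its minimum $\tau$. The function $\phi-\tau z\ge0$ is positive near $-\infty$ and has a zero,
contrary to Lemma~\ref{lm:harnack}.
\end{proof}

\subsection{Traveling wave solutions. Continuation}\label{sec:continuation}

Let $X$ be the space of continuous functions on $\R$ that have a finite limit at $-\infty$ and
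vanish at $+\infty$, with the supremum norm. Let $X_0\subset X$ consist of the functions that
also vanish at $-\infty$. For $v>0$ and $u\in X$ with $U=u(-\infty)>v$ and $\inf u>-v$, define
\begin{equation}\label{eq:map}
 g_1=C\exp\int_0^\xi(u-v),\qquad A=\int_\xi^\infty g_1,\qquad F=vA-g_1,\qquad w'+(v+u)w=F .
\end{equation}
Here $C>0$ is fixed by $vA(-\infty)=U(v+U)$, and $w$ is the bounded solution. Then $w\in X$ and
$w(-\infty)=U$. Put
\[
 \Phi(\eps,v,u)=\bigl(u-K_\eps w,\ u(0)-v\bigr)\in X_0\times\R .
\]
Profiles are exactly the nonincreasing solutions $u$ of $\Phi(\eps,1,u)=0$.

The function $g_1$ decays exponentially at both ends, locally uniformly in $(v,u)$. Hence
$(v,u)\mapsto w$ is a smooth map into $C^1_b(\R)$. The operator $K_\eps:C_b^1\to C_b$ depends
continuously on $\eps\ge0$ in norm, and smoothly on $\eps>0$. So $\Phi$ and $D_u\Phi$ are
continuous for $\eps\ge0$, and $\Phi$ is smooth for $\eps>0$.

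\begin{proposition}\label{prop:unique}
For every $\eps\ge0$ there is exactly one profile. As an element of $X$, it depends
continuously on $\eps\ge0$ and smoothly on $\eps>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $D_u\Phi$ is invertible at every profile.}
Let $\phi\in X$ be a variation of $u$, and let $g_1\pi$ and $\omega$ be the resulting
variations of $g_1$ and $w$. Then $\pi'=\phi$. The variation of $A$ is
$\int_\xi^\infty g_1\pi=A\pi+J$, and that of $F$ is $F\pi+J$. Therefore
\[
 \omega=\mathcal T(F\pi+J)-\mathcal T(w\phi),\qquad\mathcal T=(\partial_\xi+1+u)^{-1}.
\]
An element of the kernel of $D_u\Phi$ thus solves \eqref{eq:lin} with $\alpha=0$ and
$\phi(0)=0$. It vanishes by Proposition~\ref{prop:nondeg}(i), since $z(0)>0$.

For $\phi\in X_0$, the function $F\pi+J$ and its derivative are bounded by
$C\|\phi\|e^{-\delta|\xi|}$. So the first term of $\omega$ is compact in $\phi$. Since
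$w/(1+u)\to U/(1+U)<1$ at $-\infty$, we can write $w=w^\flat+w^\sharp$ with
$\sup|w^\flat|/(1+u)<1$ and $w^\sharp\in X_0$. Then $\phi\mapsto\mathcal T(w^\flat\phi)$ has
norm less than $1$, and $\phi\mapsto\mathcal T(w^\sharp\phi)$ is compact. Hence
$\phi\mapsto\phi-K_\eps\omega$ is Fredholm of index zero on $X_0$. The same holds for
$D_u\Phi:X\to X_0\times\R$, which is therefore invertible.

\medskip\noindent\textbf{Step 2: solutions close to a profile are profiles.}
Let $\Phi(\eps,1,u)=0$, where $(\eps,u)$ is close to a profile $(\bar\eps,\bar u)$. Then $w$,
$w'$ and $z=-K_\eps w'$ are uniformly close to their counterparts for $\bar u$. We choose $L$
large and then the neighborhood small, so that $z>0$ on $[-L,L]$.

The bounds of Lemma~\ref{lm:tails}(i) hold uniformly in the neighborhood, see
Appendix~\ref{ap:tails}. The function $e^\xi\bar w$ is increasing, so we may assume
$e^Lw(L)\ge\bar w(0)/2$. For large $L$ it follows that $-e^\xi w'=e^\xi w-(e^\xi w)'>0$ on
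$[L,\infty)$. Since $z-\eps z''=-w'$, the maximum principle gives $z\ge0$ there.

On $(-\infty,-L]$ we may assume that $u>1$, so that $g_1$ increases, and that $0<w\le k(1+u)$
with a constant $k<1$. The function $g_2=g_1+2w'$ equals $\mathcal T(2wz)$, and
$2(z-\eps z'')=g_1-g_2$. Suppose that $z$ has a negative minimum $-z_0$, attained at
$\xi_0<-L$. Put $z_1=\sup_{\xi\le\xi_0}z\ge0$. Then
\[
 g_1(\xi_0)+2z_0\le g_2(\xi_0)\le2kz_1 .
\]
So $z_1>0$, and it is attained at some $\xi_1<\xi_0$. At that point
\[
 2z_1\le g_1(\xi_1)-g_2(\xi_1)\le g_1(\xi_0)+2kz_0 .
\]
Together these inequalities give $z_1\le kz_1$, a contradiction. Hence $z\ge0$ on $\R$.

\medskip\noindent\textbf{Step 3: compactness.}
Take profiles $u^j$ with parameters $\eps_j\to\eps\in[0,\infty)$. They satisfy $0<z<u\le2$,
$0<g_1<A\le6$ and $0<w<3$. So along a subsequence $u,w,A,g_1$, and then $w'$ and $z$, converge
locally uniformly to a solution of \eqref{eq:sys} with $u(0)=1$. We may also assume that
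$u^j(-\infty)\to U$. The limiting functions $u$ and $A$ are monotone, so the solution tends to
equilibria at $\pm\infty$. Put $u_\pm=u(\pm\infty)$, so that $0\le u_+\le1\le u_-\le U$. At
these equilibria $B=u_\pm^2-u_\pm$ and $I=u_\pm$.

Since $I'=uB'$, every profile satisfies
\[
 I\le uB,\qquad I(-\infty)-I\ge u\,\bigl(B(-\infty)-B\bigr).
\]
Let $j\to\infty$ and then $\xi\to\pm\infty$. The first inequality becomes
$u_\pm\le u_\pm^2(u_\pm-1)$, so $u_+=0$ and $u_->1$. The second gives
$U-u_-\ge u_-(U-u_-)(U+u_--1)$, so $u_-=U$. Thus the limit is a profile. The convergence
$u^j\to u$ is uniform, because the functions are monotone and their limits at $\pm\infty$
converge to those of $u$.

\medskip
By Steps 1--3 and the implicit function theorem, the number of profiles is finite and locally
constant on $[0,\infty)$. It equals one at $\eps=0$ by \eqref{eq:TFE}. The dependence on $\eps$
also follows from the implicit function theorem.
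\end{proof}

Define $\theta(\eps)$ as the value of $U$ for the profile with parameter $\eps$. Item A of
Theorem~\ref{thm:TW} and the bound $\theta<2$ follow from Lemmas~\ref{lm:system}
and~\ref{lm:logconcave} and Propositions~\ref{prop:bounds} and~\ref{prop:unique}.

To prove item B, fix $\eps>0$. Rescaling the profile with parameter $\eps v^2$ gives a curve
$v\mapsto u\in X$ of solutions of $\Phi(\eps,v,u)=0$ with $u(-\infty)=v\theta(\eps v^2)$. This
curve is continuous, hence smooth near $v=1$ by Step~1. At $v=1$ put
\[
 \phi=1-\partial_vu,\qquad\omega=1-\partial_vw,\qquad\pi=-\partial_v\ln g_1 .
\]
Differentiating \eqref{eq:map} gives $\pi'=\phi$ and $-\partial_vF=F\pi+J-A$, and then
\[
 \omega'+(1+u)\omega+w\phi=F\pi+J+(1+u+2w-A).
\]
Together with $\phi=K_\eps\omega$ this is \eqref{eq:lin} with $\alpha=1$. By
Proposition~\ref{prop:nondeg}(ii), $\phi(-\infty)=1-\theta-2\eps\theta'\le0$.

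\subsection{Traveling wave solutions. Limiting regimes}\label{sec:limits}

It remains to prove item C of Theorem~\ref{thm:TW} and the bound $\theta>\theta_\infty$.

\medskip\noindent\textbf{Small $\eps$.}
By \eqref{eq:A3B} with $\xi_*=-\infty$,
\[
 \frac{\theta(2-\theta)}{3\eps}=\int_\R\Psi'u^2\,d\zeta,\qquad \Psi'=(1+2u)\Psi-1 .
\]
As $\eps\to0$, the functions $u,\Psi,\Psi'$ converge uniformly to those of the profile
\eqref{eq:TFE}. The nondecreasing functions $\zeta$ take values in $(0,1)$ and converge
pointwise to $x=e^\xi/(1+e^\xi)$. So we may pass to the limit in the integral. For $\eps=0$ we
have $u=2(1-x)$, and substitution shows that $\Psi=\frac15(1+x+x^2+x^3+x^4)$. The limit is
\[
 \frac45\int_0^1(1-x)^2(x+x^2+x^3+x^4-4x^5)\,dx=\frac2{21}.
\]
Hence $\theta=2-\eps/7+o(\eps)$.

\medskip\noindent\textbf{Large $\eps$.}
From $g_2=g_1+2w'$ and \eqref{eq:sys} we get $(1+u)B=uA-F+g_2$. Moreover,
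\[
 (uA-F)(\xi)=\int_\xi^\infty\bigl(u(\xi)-u(s)\bigr)g_1(s)\,ds,\qquad
 \int_\R zB=UB(-\infty)-\int_\R ug_2=U^3-U^2-U .
\]
Multiply the first identity by $z/(1+u)$, integrate, and change the order of integration:
\begin{equation}\label{eq:jensen}
 U^3-U^2-U=\int_\R V(u)g_1+\int_\R\frac{zg_2}{1+u},\qquad V(s)=\int_s^U\frac{r-s}{1+r}\,dr .
\end{equation}
Here $V''(s)=1/(1+s)\in(0,1]$ and $V(1)=U-1-2\ln\frac{1+U}2$. Put $\mu=\eps^{-1/2}$, so that
$z<\mu u$ by Lemma~\ref{lm:first}. From $g_1'=(u-1)g_1$ we obtain
\[
 \int_\R ug_1=\int_\R g_1=U(1+U)\le6,\qquad \int_\R(u-1)^2g_1=\int_\R zg_1\le6\mu .
\]
So Taylor's formula at $s=1$ gives
\[
 0<\int_\R V(u)g_1-U(1+U)V(1)\le3\mu .
\]
The integral of $zg_2/(1+u)$ in \eqref{eq:jensen} lies between $0$ and
$\mu B(-\infty)\le2\mu$. Finally, $U^3-U^2-U-U(1+U)V(1)=U\,\Gamma(U)$ with $\Gamma$ from
\eqref{eq:Gamma}. Thus $0<U\,\Gamma(U)\le5\mu$. Since $U>1$ and $\Gamma'\ge1$, we conclude that
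$0<\theta-\theta_\infty\le5\eps^{-1/2}$. Theorem~\ref{thm:TW} is proved.

\subsection{Existence and uniqueness of the propagating terrace}\label{sec:terrace}

We now prove Theorem~\ref{thm:main}. Fix $l>0$ and put $U(v)=v\,\theta(l^2v^2/2)$. By
Theorem~\ref{thm:TW},
\begin{equation}\label{eq:mono}
 \frac{dU}{dv}\ge1,\qquad
 \frac d{dv}\frac{U^2}v=2\theta\frac{dU}{dv}-\theta^2\ge\theta(2-\theta)>0 .
\end{equation}
Since $U^2/v=v\theta^2$ ranges over $(0,\infty)$, there is exactly one $v^*=v^*(l)$ with
$U(v^*)^2=v^*$. It depends smoothly on $l$.

Consider a monotone terrace with intermediate state $\sigma_1=(c_1^*,c_2^*,u^*,-u^*,0)$. If
$u^*=0$, then both waves are constant by the proof of Lemma~\ref{lm:system}, which is
impossible. By \eqref{eq:swap} we may assume $u^*>0$. Apply Theorem~\ref{thm:TW} to the second
wave and to the reflection \eqref{eq:reflect} of the first. We get $v_1<0<v_2$,
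$U(v_2)=u^*=U(|v_1|)$, and
\[
 c_1^*+c_2^*=2-\frac{2(u^*)^2}{v_2},\qquad -(c_1^*+c_2^*)=2-\frac{2(u^*)^2}{|v_1|}.
\]
By \eqref{eq:mono}, $|v_1|=v_2$. Adding the two equations gives $(u^*)^2=v_2$, so $v_2=v^*$.
Both waves are now determined by Theorem~\ref{thm:TW}.

Conversely, by \eqref{eq:state} the wave with speed $v^*$ and $q\le0$ starts at
$(-c^*,c^*,c^*,-c^*,0)$, where $c^*=\sqrt{v^*}$. This state is fixed by \eqref{eq:reflect}, so
the wave and its reflection form a monotone terrace. Applying \eqref{eq:swap} gives the second
one.

Finally, $v^*=\theta(\eps^*)^{-2}$ with $\eps^*=l^2(v^*)^2/2$. The bounds
$\theta_\infty<\theta<2$ give $1/4<v^*<v_\infty$. As $l\to0$, item C of Theorem~\ref{thm:TW}
gives $v^*=\frac14(1+\eps^*/7)+o(\eps^*)$ with $\eps^*\sim l^2/32$. As $l\to\infty$, it gives
$v^*=v_\infty+O(1/l)$, because $\eps^*>l^2/32$. Theorem~\ref{thm:main} is proved.

\section{Discussions and generalizations}\label{sec:discussion}

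The following questions are not settled here.

\medskip\noindent\textbf{1. Non-monotone waves.}
Our uniqueness statement and our bounds on the speed concern waves along which $q$ keeps its
sign. Waves with sign-changing $q$, mentioned in \cite[Remark~5]{PTE}, are not excluded. One
difficulty is visible already for $\eps=0$ and $v=1$. There
$u=1-3\tanh(3\xi/2)$ is a wave from $u=4$ to $u=-2$, and the image of \eqref{eq:TFE} under
\eqref{eq:swap} leads from $u=-2$ to $u=0$ with the same speed. Unconditional uniqueness would
require that no such chain turns into a single wave for $\eps>0$.

\medskip\noindent\textbf{2. Stability.}
The stability part of the conjecture in \cite{PTE} remains open.
Proposition~\ref{prop:nondeg} gives nondegeneracy of each wave as a solution of the traveling
wave system, but says nothing about the evolution. In particular, $q=0$ on the plateau between
the waves, and the interflow $f$ is not differentiable there.

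\medskip\noindent\textbf{3. Dependence on the distance.}
By Theorem~\ref{thm:main}, $v^*$ maps $(0,\infty)$ onto $(1/4,v_\infty)$. We expect that it is
strictly increasing. This would follow from $\theta'<0$, whereas our argument bounds $\theta'$
only from below.

\appendix
\section{Behavior of profiles at infinity}\label{ap:tails}

Here we prove Lemma~\ref{lm:tails}.

\medskip\noindent(i)
Since $u\to0$ at $+\infty$, the functions $g_1$, $A$ and $F$ are $O(e^{-\xi/2})$. So is $w$, by
its equation. Hence $u=K_\eps w=O(e^{-\delta\xi})$ for some $\delta>0$. Then $u$ is integrable
at $+\infty$, so $g_1$ and $A$ are $O(e^{-\xi})$, and
$F=\int_\xi^\infty ug_1=O(e^{-(1+\delta)\xi})$. The identity
\[
 (e^\xi w)'=e^\xi F-u\,e^\xi w
\]
and Gronwall's inequality show that $e^\xi w$ is bounded and $(e^\xi w)'=O(e^{-\delta\xi})$.
This argument does not use the signs of $u$ and $z$. It applies, with the same constants, to
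all solutions of $\Phi(\eps,1,u)=0$ in a small neighborhood of a profile.

\medskip\noindent(ii)
Let $\mathcal M$ be the Jacobian matrix of \eqref{eq:sys} at the starting equilibrium. Its
eigenvalues are $0$, $U-1$, and the roots of
\[
 \eps\lambda^2=1+\frac U{\lambda+1+U}.
\]
Comparing imaginary parts shows that a root with $\operatorname{Re}\lambda\ge0$ is real. There
is exactly one such root for $\eps>0$, and it is positive and simple. For $\eps=0$ there is
none. An eigenvector of $\mathcal M$ has a nonzero $u$-component, since otherwise the equations
force its $z$-, $w$-, $F$- and $g_1$-components to vanish in turn.

At $-\infty$ the functions $g_1$ and $F-F(-\infty)$ decay exponentially, because $U>1$. The
remaining components converge to a hyperbolic equilibrium of their own equations, perturbed by
this exponentially small term. So the whole profile converges exponentially.

We now use the following standard result on asymptotic integration, see
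\cite[Chapter~X]{Hartman}. If $\mathbf x'=(\mathcal M+O(e^{\delta\xi}))\mathbf x$ as
$\xi\to-\infty$ with $\delta>0$, and $\mathbf x\not\equiv0$, then
$\mathbf x=\bar{\mathbf x}+o(|\bar{\mathbf x}|)$ for a nonzero solution of
$\bar{\mathbf x}'=\mathcal M\bar{\mathbf x}$. If $\mathbf x\to0$, then $\bar{\mathbf x}$ lies
in the unstable subspace of $\mathcal M$, which has dimension at most two and real spectrum.
Hence
\[
 \mathbf x=|\xi|^je^{\lambda\xi}\bigl(\mathbf e+o(1)\bigr),\qquad j\in\{0,1\},
\]
where $\mathbf e$ is an eigenvector with eigenvalue $\lambda>0$. This gives the asymptotics of
$\phi$, and the equation then gives that of $\phi'$. For the derivative of the profile, the last
component $g_1'$ has exact order $e^{(U-1)\xi}$, so $\lambda\le U-1$.

\end{document}
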